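\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmint}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{ex*}{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\newcommand{\vol}{\mathrm{vol}_g}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\p}{\partial}

\title{On the Second Ricci Forms of Gauduchon lcK Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbaro and Otiman proved two rigidity theorems for Gauduchon lcK metrics on compact manifolds. One concerns the vanishing of the second Ricci form of a Gauduchon connection, and the other the Einstein equation for the second Ricci form of the Bismut connection. We give short, self-contained proofs of both. They use two integrations by parts and one function which is monotone along the Lee flow.
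\end{abstract}

\maketitle

\section{Introduction}

Every Hermitian manifold carries a line of canonical Hermitian connections $\nabla^t$, $t\in\mathbb R$, found by Gauduchon \cite{gau97}. It contains the Chern connection at $t=1$ and the Bismut connection at $t=-1$. The curvature of $\nabla^t$ has two Ricci forms, $\Ric^{t,1}$ and $\Ric^{t,2}$, and one may ask which locally conformally K\"ahler (lcK) metrics solve the associated Einstein equations. Barbaro and Otiman studied the first form in \cite{bo1} and the second in \cite{bo2}. The purpose of this note is to simplify the proofs of the two main theorems of the latter paper.

We denote the Lee form by $\theta$ and the complex dimension by $n$, and we set
\[
t_\pm=2n-1\pm2\sqrt{n(n-1)}.
\]

\begin{thmint}[{\cite[Theorem 1]{bo2}}]\label{th: flat}
Let $\omega$ be a Gauduchon lcK metric with $\Ric^{t,2}=0$ on a compact complex manifold of dimension $n\geq3$. Then $\Ric^{t,1}=0$, and:
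\begin{enumerate}
\item[(i)] for $t\notin\{-1,t_+\}$, the metric is K\"ahler;
\item[(ii)] for $t=-1$, the Lee form is parallel, so the metric is Vaisman (or K\"ahler);
\item[(iii)] for $t=t_+$, we have $dJ\theta=(1-n)\,\theta\wedge J\theta$.
\end{enumerate}
\end{thmint}

Compactness is implicit in the statement given in \cite{bo2}, and the example at the end of this note shows that it is necessary. For the Bismut connection one can allow an Einstein factor.

\begin{thmint}[{\cite[Theorem 2]{bo2}}]\label{th: einstein}
Let $\omega$ be a non-K\"ahler Gauduchon lcK metric on a compact complex manifold of dimension $n\geq 2$, with $\Ric^{B,2}=f\omega$ for a smooth function $f$. If $n\geq4$, or if $f\geq0$, then $\omega$ is Vaisman and $f\equiv0$.
\end{thmint}

The original proof of Theorem \ref{th: flat} shows first that $|\theta|$ is constant when $t\neq t_\pm$. This goes through a nonlinear second-order equation, its reduction to a Riccati equation, and Stokes' theorem for a form built from a function that is defined only where $\theta\neq0$. Metrics with $|\theta|$ constant are then classified, and $t_-$ is excluded by \cite[Theorem A]{bo1}. From that proof we borrow the idea of using the injectivity of $\omega\wedge\cdot$ to obtain ordinary differential equations along the divergence-free Lee field. Our observation is that $|\theta|^2$ and an eigenvalue of $dJ\theta$ solve a first-order system of Lotka--Volterra type. As is classical for such systems, a combination of the logarithms of the unknowns has a simple derivative. Here that derivative has a strict sign when $t\neq-1$, and Poincar\'e's recurrence argument finishes the proof. The constancy of $|\theta|$ is not needed, and the values $t_\pm$ come out of the same argument.

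The original proof of Theorem \ref{th: einstein} converts the equation into one for the Riemannian Ricci tensor. It then combines the contracted Bianchi identity, the Weitzenb\"ock formula, an integral identity of Addison, Dr\u{a}ghici and Lejmi \cite[Proposition 5]{adl}, and a theorem of Andrada and Villacampa \cite{av}. We reach equivalent integral relations by pairing the Einstein equation directly with two $(1,1)$-forms, and the Riemannian curvature never appears. We use two tools. The first is the orthogonality of $d^*d\omega$ to closed forms, which \cite{adl} applies to $dJ\theta$ and which we apply to $\Ric^{B,1}$ as well. The second is a Hermitian form of the Bochner--Yano formula \cite{yano}; related formulas for the Lee form appear in \cite{adl}. Both tools are proved below, as is the expression for $\Ric^{t,2}$, so no result of the papers just mentioned is assumed.

\section{Preliminaries}

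Throughout, $(M,J,g)$ is a connected Hermitian manifold of dimension $n\geq2$, with $\omega=g(J\cdot,\cdot)$, and
\[
d\omega=\theta\wedge\omega,\qquad d\theta=0,\qquad d^*\theta=0.
\]
The first two equations say that $\omega$ is \emph{lcK}, and the third that it is \emph{Gauduchon}. A non-K\"ahler lcK metric is \emph{Vaisman} if $\nabla\theta=0$, where $\nabla$ is the Levi-Civita connection. With $J\theta=-\theta\circ J$, we put
\[
X=\theta^\sharp,\qquad Z=\tfrac12(X-iJX),\qquad H=|\theta|^2,\qquad \Theta=\theta\wedge J\theta,\qquad \rho=\Ric^{Ch,1}.
\]
The inner product of $2$-forms is normalized by $|\omega|^2=n$, and $\tr\alpha=\langle\alpha,\omega\rangle$. Thus $\langle\alpha,\Theta\rangle=\alpha(X,JX)$, $\tr\Theta=H$ and $|\Theta|^2=H^2$.

Locally $\theta=d\varphi$, and $g_0=e^{-\varphi}g$ is K\"ahler. Let $D$ be its Levi-Civita connection. In holomorphic coordinates,
\[
\omega=ig_{j\bar k}\,dz^j\wedge d\bar z^k,\qquad dJ\theta=2i\p\bar\p\varphi,\qquad \Theta=2i\,\p\varphi\wedge\bar\p\varphi .
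\]
The conformal change formula gives $\nabla\theta=D\theta-\theta\otimes\theta+\frac12Hg$. Hence the $J$-invariant part of the symmetric tensor $\nabla\theta$ is encoded by the real $(1,1)$-form
\begin{equation}\label{eq: S}
S:=2i(\nabla\theta)_{j\bar k}\,dz^j\wedge d\bar z^k=dJ\theta-\Theta+H\omega .
\end{equation}
Let $A$ be the $J$-anti-invariant part of $\nabla\theta$. Since $Z^j=e^{-\varphi}g_0^{j\bar l}\theta_{\bar l}$, we have
\begin{equation}\label{eq: A}
A_{\bar k\bar l}=(D\theta)_{\bar k\bar l}-\theta_{\bar k}\theta_{\bar l}=g_{j\bar l}\,\p_{\bar k}Z^j .
\end{equation}
So $\nabla\theta=0$ if and only if $S=0$ and $A=0$. As $\tr S=-d^*\theta$, equation \eqref{eq: S} also gives
\begin{equation}\label{eq: traces}
\tr S=0,\qquad \tr dJ\theta=(1-n)H,\qquad \langle dJ\theta,\Theta\rangle=\langle S,\Theta\rangle .
\end{equation}

\medskip

Let $T$ be the Chern torsion and let $s=\frac{1-t}2$. The \emph{Gauduchon connection} $\nabla^t$ is the Hermitian connection with $\nabla^t_\xi\zeta=\nabla^{Ch}_\xi\zeta-sT(\xi,\zeta)$ for vector fields $\xi,\zeta$ of type $(1,0)$. Let $R^t$ be its curvature on $T^{1,0}M$. The Ricci forms are
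\[
\Ric^{t,1}=i\tr_{\mathbb C}R^t,\qquad \Ric^{t,2}=iK_{p\bar q}\,dz^p\wedge d\bar z^q,\qquad K_{p\bar q}=g^{j\bar k}g(R^t_{j\bar k}\p_p,\p_{\bar q}).
\]
These conventions agree with those of \cite{bo2}. The superscripts $Ch$ and $B$ stand for $t=1$ and $t=-1$. The following formulas are stated in \cite[Section 2]{bo2}; see \cite{bs} for general Hermitian metrics.

\begin{prop}\label{prop: Ricci}
Set $a=\frac{n(1-t)^2}{8}$ and $b=\frac{(n-1)t}{2}-\frac{(1-t)^2}{8}$. Then
\begin{align}
\Ric^{t,1}&=\rho+\tfrac{(n-1)(1-t)}2\,dJ\theta,\label{eq: Ric1}\\
\Ric^{t,2}&=\Ric^{t,1}+\tfrac{nt}2\,dJ\theta+a\,\Theta+bH\omega.\label{eq: Ric2}
\end{align}
\end{prop}

\begin{proof}
On $T^{1,0}M$ we have $\nabla^{Ch}=D+\p\varphi\otimes\Id$. Hence $R^{Ch}_{j\bar k}=R^D_{j\bar k}-\varphi_{j\bar k}\Id$, and
\[
\nabla^t=\nabla^{Ch}+s\,(C_j\,dz^j-C_k^*\,d\bar z^k),\qquad C_j\zeta=-T(\p_j,\zeta)=\theta(\zeta)\p_j-\theta_j\zeta .
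\]
Since $\tr_{\mathbb C}C_j=(1-n)\theta_j$, this gives \eqref{eq: Ric1}. Moreover,
\[
R^t_{j\bar k}=R^{Ch}_{j\bar k}-s\big(\p_{\bar k}C_j+(\p_{\bar j}C_k)^*\big)-s^2[C_j,C_k^*].
\]
We compute at a point where $g_{j\bar k}=\delta_{jk}$. There $C_j^*\zeta=\zeta^jZ-\theta_{\bar j}\zeta$, and $L:=\sum_j\varphi_{j\bar j}=\frac{1-n}2H$ by \eqref{eq: traces}. Both Ricci traces of the K\"ahler curvature $R^D$ equal $\rho_{p\bar q}+n\varphi_{p\bar q}$. Therefore $\sum_jR^{Ch}_{j\bar j}$, $\sum_j\p_{\bar j}C_j$ and $\sum_j[C_j,C_j^*]$ have the respective components
\[
\rho_{p\bar q}+n\varphi_{p\bar q}-L\delta_{pq},\qquad \varphi_{p\bar q}-L\delta_{pq},\qquad \tfrac12H\delta_{pq}-n\theta_p\theta_{\bar q}.
\]
The second of these matrices is Hermitian, so
\[
K_{p\bar q}=\rho_{p\bar q}+(n-2s)\varphi_{p\bar q}+(2s-1)L\delta_{pq}+s^2\big(n\theta_p\theta_{\bar q}-\tfrac12H\delta_{pq}\big).
\]
That is, $\Ric^{t,2}=\rho+\frac{n+t-1}2dJ\theta+a\Theta+bH\omega$. Subtracting \eqref{eq: Ric1} gives \eqref{eq: Ric2}.
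\end{proof}

The special values of $t$ are explained by the factorizations
\begin{equation}\label{eq: ab}
a+b=\tfrac{n-1}8(1+t)^2,\qquad b=-\tfrac18(t-t_-)(t-t_+).
\end{equation}
At these values, \eqref{eq: Ric2} becomes
\begin{align}
\Ric^{B,2}&=\Ric^{B,1}-\tfrac n2S=\rho+(n-1)\,dJ\theta-\tfrac n2S,\label{eq: Bismut}\\
\Ric^{t,2}&=\Ric^{t,1}+\tfrac{nt}2\big(dJ\theta+(n-1)\Theta\big)\qquad\text{for }t=t_\pm.\label{eq: tpm}
\end{align}

\section{The second Bismut--Ricci form}

In this section $M$ is compact, and $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ product and norm. We prove the two identities announced in the introduction and deduce Theorem \ref{th: einstein}.

\begin{prop}\label{prop: identities}
Every closed real $(1,1)$-form $\alpha$ satisfies
\begin{equation}\label{eq: Stokes}
\big(\alpha,\,S+(n-1)\Theta\big)=0 .
\end{equation}
Moreover, the vector field $W=(\bar\p Z)(\overline Z)=\overline{Z^k}\,(\p_{\bar k}Z^j)\,\p_j$ satisfies
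\begin{equation}\label{eq: Yano}
\langle\rho,\Theta\rangle+|A|^2=2\Div W .
\end{equation}
\end{prop}

\begin{proof}
Let $\beta=dJ\theta+(n-2)\Theta$, so that $\tr\beta=-H$. Since $\alpha$ is closed,
\[
d(J\theta\wedge\alpha\wedge\omega^{n-2})=\beta\wedge\alpha\wedge\omega^{n-2}=(n-2)!\,\big(\tr\alpha\,\tr\beta-\langle\alpha,\beta\rangle\big)\vol .
\]
Stokes' theorem gives $(\alpha,\beta+H\omega)=0$, which is \eqref{eq: Stokes}.

Next, $\Div X=-d^*\theta=0$, and $\Div JX=0$ because $\iota_{JX}\omega^n=-n\,\theta\wedge\omega^{n-1}$ is closed. Thus $\Div Z=0$. Let $G=\det(g_{j\bar k})$. Then $\Div\zeta=\p_j\zeta^j+\zeta^j\p_j\log G$ for $\zeta$ of type $(1,0)$, and $\rho_{j\bar k}=-\p_j\p_{\bar k}\log G$. Hence
\[
\Div W=\Div W-\overline Z(\Div Z)=(\p_j\overline{Z^k})(\p_{\bar k}Z^j)+\rho_{j\bar k}Z^j\overline{Z^k}.
\]
The last term is $\frac12\rho(X,JX)$. At a point where $g_{j\bar k}=\delta_{jk}$, the preceding term equals $\sum_{j,k}\overline{A_{\bar j\bar k}}A_{\bar k\bar j}$ by \eqref{eq: A}. This is $\frac12|A|^2$, since $A$ is symmetric.
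\end{proof}

\begin{proof}[Proof of Theorem \ref{th: einstein}]
Taking $\alpha=dJ\theta=S+\Theta-H\omega$ in \eqref{eq: Stokes} and using $\tr S=0$, we find
\begin{equation}\label{eq: STheta}
(S,\Theta)=-\tfrac1n\|S\|^2 .
\end{equation}
By \eqref{eq: Bismut}, the Einstein equation reads
\[
f\omega=\rho+(n-1)\,dJ\theta-\tfrac n2S .
\]
We first pair it with $S+(n-1)\Theta$ and integrate. The closed forms $\rho$ and $dJ\theta$ drop out by \eqref{eq: Stokes}, and \eqref{eq: STheta} leaves
\begin{equation}\label{eq: first}
(n-1)\int_MfH\,\vol=-\tfrac12\|S\|^2 .
\end{equation}
We then pair it with $\Theta$. By \eqref{eq: traces} and \eqref{eq: Yano},
\begin{equation}\label{eq: pointwise}
fH=2\Div W-|A|^2+\tfrac{n-2}2\langle S,\Theta\rangle ,
\end{equation}
and therefore
\begin{equation}\label{eq: second}
\int_MfH\,\vol=-\|A\|^2-\tfrac{n-2}{2n}\|S\|^2 .
\end{equation}
If $f\geq0$, then \eqref{eq: first} gives $S=0$, and \eqref{eq: second} gives $A=0$. If $n\geq4$, we eliminate $f$ between these two equations and obtain
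\[
\|A\|^2+\Big(\frac{n-2}{2n}-\frac1{2(n-1)}\Big)\|S\|^2=0 .
\]
The coefficient in brackets is at least $\frac14-\frac16>0$, so again $S=0$ and $A=0$.

In both cases $\nabla\theta=0$, so $\omega$ is Vaisman and $H$ is a positive constant. Finally, $W=0$ by \eqref{eq: A}, and \eqref{eq: pointwise} yields $f\equiv0$.
\end{proof}

\section{The second Gauduchon--Ricci forms}

We turn to an arbitrary parameter $t$. Most of Theorem \ref{th: flat} depends only on $\Ric^{t,2}$ being closed. The following statement contains \cite[Theorem 5.2]{bo2}.

\begin{theo}\label{th: closed}
Let $M$ be compact with $n\geq3$. Suppose that $\theta\not\equiv0$, $d\Ric^{t,2}=0$ and $t\neq-1$. Then $t=t_\pm$ and $dJ\theta=(1-n)\Theta$.
\end{theo}

\begin{proof}
Differentiating \eqref{eq: Ric2} gives $a\,\theta\wedge dJ\theta=b\,(dH+H\theta)\wedge\omega$. Let $x_0$ be a maximum point of $H$. There $dH+H\theta=H\theta\neq0$. Since $a$ and $b$ do not vanish together, it follows that $a\neq0$. Put $c=-b/a$, so that $c\neq1$ by \eqref{eq: ab}, and
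\begin{equation}\label{eq: closed}
\theta\wedge dJ\theta+c\,(dH+H\theta)\wedge\omega=0 .
\end{equation}

Wedging with $\theta$ gives $c\,\theta\wedge dH=0$, because $\omega\wedge\cdot$ is injective on $2$-forms for $n\geq3$. So on $U=\{\theta\neq0\}$ there is a smooth function $q$ with
\begin{equation}\label{eq: q}
c\,(dH+H\theta)=q\,\theta ,
\end{equation}
and \eqref{eq: closed} becomes $\theta\wedge(dJ\theta+q\omega)=0$. A $(1,1)$-form annihilated by $\theta\wedge\cdot$ is also annihilated by $J\theta\wedge\cdot$, and hence is a multiple of $\Theta$. Thus on $U$
\begin{equation}\label{eq: shape}
dJ\theta=h\,\Theta-q\,\omega,\qquad (h-1)H=n(q-H),
\end{equation}
where the second equation is the trace of the first. Differentiating the first, and using $d\Theta=-\theta\wedge dJ\theta=q\,\theta\wedge\omega$, we get
\[
dh\wedge\Theta+\big((h-1)q\,\theta-dq\big)\wedge\omega=0 .
\]
Evaluate this on $(X,Y,JY)$, where $Y$ is a unit vector orthogonal to $X$ and $JX$. The first term vanishes, and so $X(q)=(h-1)qH$. Together with \eqref{eq: shape} and \eqref{eq: q}, this gives the system
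\[
X(q)=n\,q\,(q-H),\qquad c\,X(H)=H\,(q-cH).
\]

Let $\Phi_\tau$ be the flow of $X$. It preserves $U$, since the zeros of $X$ are fixed points. By the first equation of the system, it also preserves the open set $V=\{x\in U: q(x)\neq0\}$. On $V$, the function $F=\log|q|-nc\log H$ satisfies
\[
X(F)=n(q-H)-n(q-cH)=n(c-1)H .
\]
Hence $\arctan(F\circ\Phi_1)-\arctan F$ is everywhere positive or everywhere negative on $V$. But its integral over $V$ is zero, because $\Phi_1$ preserves $V$ and the finite measure $\vol$. Therefore $V$ is empty, that is, $q\equiv0$ on $U$.

Now \eqref{eq: q} at $x_0$ gives $c=0$, so $t=t_\pm$ by \eqref{eq: ab}. Also, \eqref{eq: shape} gives $dJ\theta=(1-n)\Theta$ on $U$. This identity extends to $\overline U$ by continuity, and both sides vanish on the open set $M\setminus\overline U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: flat}]
If $\theta\equiv0$, the metric is K\"ahler, $\Ric^{t,1}=\Ric^{t,2}$, and all the assertions hold. Assume $\theta\not\equiv0$.

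If $t=-1$, Theorem \ref{th: einstein} with $f=0$ shows that $\nabla\theta=0$. In particular $S=0$, and $\Ric^{B,1}=0$ by \eqref{eq: Bismut}.

If $t\neq-1$, Theorem \ref{th: closed} gives $t=t_\pm$ and $dJ\theta=(1-n)\Theta$. Then $\Ric^{t,1}=0$ by \eqref{eq: tpm}, and so $\rho=\frac12(n-1)^2(1-t)\,\Theta$ by \eqref{eq: Ric1}. Integrating \eqref{eq: Yano}, we obtain
\[
\tfrac12(n-1)^2(1-t)\int_MH^2\,\vol=-\|A\|^2\leq0 .
\]
Hence $t\geq1$. Since $t_-=1/t_+<1$, we conclude that $t=t_+$.
\end{proof}

We close with a variant of the Tricerri metric which shows that Theorem \ref{th: flat} fails on non-compact manifolds.

\begin{ex*}
Let $\mathbb H=\{x+iy: y>0\}$, let $\omega_E$ be the Euclidean form of $\mathbb C^{n-1}$, and consider
\[
\omega=y^{-t}\,dx\wedge dy+y^{1/(n-1)}\omega_E\qquad\text{on }\mathbb H\times\mathbb C^{n-1}.
\]
This metric is lcK with $\theta=\frac1{n-1}\,d\log y$, and $dJ\theta=(1-n)\Theta$. Hence $d^*\theta=-\tr S=0$. The determinant $\det(g_{j\bar k})$ is a constant multiple of $y^{1-t}$, so $\rho=-\frac{(n-1)(1-t)}2dJ\theta$ and $\Ric^{t,1}=0$. For $t=t_-$, the local formula \eqref{eq: tpm} gives $\Ric^{t,2}=0$, although $\omega$ is not K\"ahler.
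\end{ex*}

\end{document}
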